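\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\scrB{{\mathcal B}}
\def\scrK{{\mathcal K}}
\def\scrX{{\mathcal X}}
\def\scrY{{\mathcal Y}}
\def\tY{\widetilde{\mathcal Y}}
\def\fn{{\mathfrak n}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\T{\operatorname{T}}
\def\area{\operatorname{area}}
\def\dir{\operatorname{dir}}
\def\Im{\operatorname{Im}}

\title[Extreme events in variable curvature and infinite area]{Extreme events for horocycle flows in variable curvature and infinite area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
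We extend the extreme value law of Marklof and Pollicott for horocycle flows to surfaces of variable negative curvature, and to hyperbolic surfaces of infinite area. On every cusped surface of finite area and pinched curvature, the deepest excursion of a random horocycle of length $T$ differs by a tight error from the radius of the circle of length $T$ in the universal cover. We find the exact condition under which each cusp has a limit law with unbounded upper tail. It holds for $\frac14$-pinched cusps, and fails for some surfaces. For hyperbolic cusps we obtain asymptotics for both tails, with exponents determined by the critical exponent.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{secIntro}

On a hyperbolic surface the geodesic flow stretches all unstable horocycles by the same factor. Much of the ergodic theory of the horocycle flow rests on this self-similarity, which is lost when the curvature varies. Margulis \cite{Margulis} restored it on compact surfaces by replacing arc length with another measure on horocycles, and Marcus \cite{Marcus} used the resulting parametrisation to prove unique ergodicity. Invariant measures and equidistribution on non-compact surfaces, including those of infinite area, were studied by Burger \cite{Burger}, Roblin \cite{Roblin} and Schapira \cite{Schapira}.

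If the surface has cusps, one may ask how far a typical horocycle travels into them. Following Sullivan's work on geodesics \cite{Sullivan82}, Athreya and Margulis \cite{AM} answered this to leading order by a logarithm law. Athreya and Paulin \cite{AP} proved a version in variable curvature, in which arc length is replaced by Hamenst\"adt's distance. The first limit distribution is due to Kirsebom and Mallahi-Karai \cite{KMK}, for the modular surface. Marklof and Pollicott \cite{MP} then showed that on every cusped hyperbolic surface of finite area the maximal distance reached by time $T$, minus $\log T$, has a limit density comparable to $\e^{-|s|}$. Marklof, Str\"ombergsson and Yu \cite{MSY} treated certain unipotent actions on the space of lattices. These limit laws all concern homogeneous spaces of finite volume. The case of infinite area was proposed in \cite{MP}, with reference to Lutsko's work on Farey sequences for thin groups \cite{Lutsko}. In this paper we remove the assumption of constant curvature and, separately, that of finite area.

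Let $\scrY=\Gamma\backslash\tY$ be a complete oriented surface with curvature $-b^2\leq K\leq -a^2<0$. Cone points are allowed. We assume that $|\nabla K|$ is bounded; this is used only to know that the Liouville measure is mixing. Let $\delta$ be the critical exponent of $\Gamma$, let $\scrX=\T^1\scrY$, and let $\pi$ be the footpoint map. We write $\varphi_t$ for the geodesic flow and $h_s$ for the unstable horocycle flow, \emph{parametrised by arc length}. If $\scrY$ has finite area, $\mu$ is the Liouville probability measure. Fix $y\in\scrY$ and put
\begin{equation}
M_T(x_0)=\sup_{0<s\leq T} d_\scrY(y,\pi h_s x_0).
\end{equation}

Our first result contains the limit law of \cite{MP} as the case $K\equiv-1$, where $\delta=1$.

\begin{thm}\label{thmA}
Let $\scrY$ be non-compact of finite area, and suppose that $-4k^2\leq K\leq -k^2$ outside a compact set, for some $k>0$. There is a probability density $\omega_y$ such that, for every probability measure $\lambda\ll\mu$ and every $H\in\RR$,
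\begin{equation}
\lim_{T\to\infty}\lambda\{x_0\in\scrX: M_T(x_0)>H+\delta^{-1}\log T\}=\int_H^\infty\omega_y(s)\,ds .
\end{equation}
If $K=-1$ outside a compact set, then $\delta>\frac12$ and there are $c_\pm>0$ such that, as $H\to\infty$,
\begin{equation}\label{tailsA}
\int_H^\infty\omega_y(s)\,ds\sim c_+\,\e^{-\delta H/(2\delta-1)},\qquad
\int_{-\infty}^{-H}\omega_y(s)\,ds\sim c_-\,\e^{-\delta H}.
\end{equation}
\end{thm}

One would like to drop the hypothesis on the cusps. This is not possible, but it can be replaced by a condition that is necessary and sufficient. Fix a lift $o\in\tY$ of $y$, and let $L(t)$ be the length of the circle of radius $t$ about $o$. Radial projection turns arc length on this circle into a measure $\sigma_t$ on the circle at infinity $\partial$. We say that \emph{large circles are diffuse} if no weak limit of $\sigma_t/L(t)$, as $t\to\infty$, has an atom. Define $R(T)$ by
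\[
L(R(T))=T.
\]
For a cusp $\kappa$, define $M_T^\kappa$ like $M_T$, with the supremum restricted to the times spent in a fixed neighbourhood of $\kappa$ (and $\sup\emptyset=0$).

\begin{thm}\label{thmB}
Let $\scrY$ be non-compact of finite area, and let $x_0$ be distributed according to a probability measure $\lambda\ll\mu$. Then $M_T-R(T)$ and all $M_T^\kappa-R(T)$ are tight as $T\to\infty$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] Large circles are diffuse.
\item[(ii)] For each cusp $\kappa$ and each orientation of $\scrY$ there is a function $c(T)$ such that $M_T^\kappa-c(T)$ converges in distribution, and the support of the limit is not bounded above.
\end{enumerate}
In this case $M_T-R(T)$ and all $M_T^\kappa-R(T)$ converge in distribution. Their limits are absolutely continuous and independent of $\lambda$.
\end{thm}

There are surfaces on which (i) fails, and on which $M_T-\delta^{-1}\log T$ is not even tight; see Remark \ref{remExotic}.

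In infinite area, Liouville-almost every horocycle escapes through a funnel. The natural initial data are then given by the $h$-invariant Burger--Roblin measure $m_{\mathrm{BR}}$ and the $\varphi$-invariant Bowen--Margulis--Sullivan measure $m_{\mathrm{BMS}}$. Put $M_T^{\mathrm{cusp}}=\max_\kappa M_T^\kappa$.

\begin{thm}\label{thmC}
Let $\scrY$ be a non-elementary, geometrically finite hyperbolic surface of infinite area with at least one cusp. There is a probability density $\omega_y$ such that, for every probability measure $\lambda\ll m_{\mathrm{BR}}+m_{\mathrm{BMS}}$ and every $H\in\RR$,
\begin{equation}
\lim_{T\to\infty}\lambda\{x_0\in\scrX: M^{\mathrm{cusp}}_T(x_0)>H+\log T\}=\int_H^\infty\omega_y(s)\,ds .
\end{equation}
There are $c_\pm>0$ such that, as $H\to\infty$,
\begin{equation}\label{tailsC}
\int_H^\infty\omega_y(s)\,ds\sim c_+\,\e^{-(2\delta-1)H},\qquad
\int_{-\infty}^{-H}\omega_y(s)\,ds\sim c_-\,\e^{-(2\delta-1)H}.
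\end{equation}
\end{thm}

\begin{remark}
The limit law is identified in Theorem \ref{thmHit}, and $c_\pm$ are given by \eqref{cpm}. The tail asymptotics concern distribution functions; we do not prove pointwise bounds for $\omega_y$ in this generality. In the setting of \cite{MP} they do give pointwise information, and sharpen the bound $\omega_y(s)\asymp\e^{s}$ for $s\to-\infty$ to an asymptotic formula (Section \ref{secExample}).
\end{remark}

\begin{remark}
When large circles are not diffuse, we do not decide whether a limit law of a different kind, with a cutoff in the upper tail, can exist. Nor do we treat surfaces that have both infinite area and variable curvature.
\end{remark}

As in \cite{MP}, we pull a long horocycle back by the geodesic flow and use mixing. In variable curvature the pulled-back arc does not have a prescribed length, and the main task is to show that it has asymptotically a prescribed Margulis measure. The difficulty is that a single cusp excursion may carry a fixed proportion of the length of a long horocycle. We compare horocycles with large circles and show that this is the only obstruction. The step that identifies the limit measure is an essential value argument, of the kind used by Sarig \cite{Sarig} to classify horocycle invariant measures. We also rely on the work of Dal'Bo, Peign\'e, Picaud and Sambusetti on volume growth \cite{DPPS09,DPPS17,DPPS19}.

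Section \ref{secHitting} proves a limit theorem under the assumption that arc length scales asymptotically. Sections \ref{secCircles} and \ref{secPatterson} determine when this assumption holds. The tails are computed in Section \ref{secTail}, and made explicit for hyperbolic surfaces of finite area in Section \ref{secExample}. Theorems \ref{thmA}--\ref{thmC} are deduced in Section \ref{secExtreme}.

\section{Hitting time statistics}\label{secHitting}

In this section $\scrY$ is as in Theorem \ref{thmB} or Theorem \ref{thmC}. We identify vectors with their lifts to $\tY$ when no confusion can arise. For $\eta\in\partial$ let
\[
\beta_\eta(z)=\lim_{w\to\eta}\big(d(o,w)-d(z,w)\big)
\]
be the Busemann function, which increases towards $\eta$. A vector $x$ has backward and forward endpoints $x^-,x^+\in\partial$. For $\eta\neq x^-$, let $x_\eta$ be the vector on the unstable horocycle of $x$ with forward endpoint $\eta$. We orient $\partial$ in the direction in which $(h_sx)^+$ moves.

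An \emph{arc} from $x$ is a set $I=\{h_sx:0\leq s\leq\ell\}$, where $\ell=\ell(I)>0$ is its length. We put $I^+=\{z^+:z\in I\}$, and say that arcs converge if their initial vectors and lengths do. Horocycles are $C^2$ curves with geodesic curvature in $[a,b]$, see \cite{HI}. Hence $\varphi_tI$ is an arc with
\begin{equation}\label{stretch}
\e^{at}\ell(I)\leq\ell(\varphi_tI)\leq\e^{bt}\ell(I)\qquad(t\geq0).
\end{equation}

For a parabolic fixed point $\zeta$ define the height function
\[
\tau_\zeta=\beta_\zeta-\max_{\gamma\in\Gamma}\beta_\zeta(\gamma o),
\]
so that $\tau_{\gamma\zeta}\circ\gamma=\tau_\zeta$. Choose $\tau_0>0$ so large that the horoballs $\scrB_\zeta=\{\tau_\zeta\geq\tau_0\}$ are at mutual distance at least one. For each $c\in\RR$, the family of horoballs $\{\tau_\zeta\geq c\}$ is then locally finite. We have
\begin{equation}\label{heightdist}
\tau_\zeta(z)\leq d(\Gamma o,z)\leq\tau_\zeta(z)+C\e^{-a\tau_\zeta(z)}\qquad(z\in\scrB_\zeta).
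\end{equation}
The first inequality holds because $\tau_\zeta$ is $1$-Lipschitz and non-positive on $\Gamma o$. For the second, start at an orbit point of height zero, move towards $\zeta$ up to the height of $z$, and then follow the closed horocycle at that height.

Let $\Pi$ be a non-empty $\Gamma$-invariant set of parabolic fixed points, and put $\tau=\sup_{\zeta\in\Pi}\tau_\zeta$, a function on $\scrY$. If $x^-\neq\zeta$, the maximum of $\tau_\zeta\circ\pi$ on the horocycle of $x$ is attained at $x_\zeta$. We call $x_\zeta$ a \emph{top}, and denote its height by
\[
\rho_\zeta(x)=\tau_\zeta(\pi x_\zeta),\qquad\text{so that}\qquad\rho_\zeta(\varphi_tx)=\rho_\zeta(x)+t.
\]
For an arc $I$ from $x$, put
\[
Z(I)=\sup\{\rho_\zeta(x):\zeta\in\Pi\cap I^+\},
\]
and define $Z^\circ(I)$ in the same way with the interior of $I^+$. By local finiteness, these suprema are attained unless they are taken over the empty set.

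\begin{lem}\label{lemHeight}
Let $I_n\to I$ and $t_n\to\infty$. Then all limit points of the sequence
\[
\sup_{z\in I_n}\tau(\pi\varphi_{t_n}z)-t_n
\]
lie in $[Z^\circ(I),Z(I)]$.
\end{lem}

\begin{proof}
If $\zeta\in\Pi$ is interior to $I^+$, then $\zeta\in I_n^+$ for large $n$. Evaluating at the corresponding top gives the lower bound.

For the upper bound, suppose that $\tau_{\zeta_n}(\pi\varphi_{t_n}z_n)\geq t_n+c$ along a subsequence, with $z_n\in I_n$ and $\zeta_n\in\Pi$. The Lipschitz property gives $\tau_{\zeta_n}(\pi\varphi_sz_n)\geq s+c$ for $0\leq s\leq t_n$. By the case $s=0$ and local finiteness, we may assume that $\zeta_n=\zeta$ is fixed and $z_n\to z\in I$. Then $\tau_\zeta(\pi\varphi_sz)\geq s+c$ for all $s\geq0$. This forces $z^+=\zeta$ and $\rho_\zeta(z)\geq c$, so that $Z(I)\geq c$.
\end{proof}

A \emph{clock} of exponent $\alpha>0$ is a $\Gamma$-invariant family of non-atomic Radon measures $|\cdot|$ of full support on the unstable horocycles, with $|\varphi_tI|=\e^{\alpha t}|I|$. We require that, for some continuous increasing function $L_*$,
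\begin{equation}\label{clock}
\frac{\ell(\varphi_{t_n}I_n)}{L_*(t_n)}\to|I|\qquad\text{whenever }I_n\to I,\ t_n\to\infty .
\end{equation}
This implies that $|I|$ depends continuously on $I$. If $K\equiv-1$, arc length is a clock with $\alpha=1$ and $L_*(t)=\e^t$.

Given a clock and $u>0$, let $I_u(x)$ be the arc from $x$ with $|I_u(x)|=u$, if there is one, and put $Z_u(x)=Z(I_u(x))$. Following \cite{MP}, we call a probability measure $\lambda$ \emph{admissible with limit $m$} if $(\varphi_{-t})_*\lambda$ converges weakly to a probability measure $m$ as $t\to\infty$. The limit is necessarily $\varphi$-invariant.

\begin{thm}\label{thmHit}
Suppose that there is a clock, and that $\lambda$ is admissible with limit $m$. Assume that, for $m$-almost every $x$, the set $\Pi$ accumulates at $x^+$ from both sides. Then for every $u>0$ the function $Z_u$ is finite $m$-almost everywhere, its law under $m$ is absolutely continuous, and
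\begin{equation}\label{hiteq}
\lim_{R\to\infty}\lambda\Big\{x_0:\sup_{0<s\leq uL_*(R)}\tau(\pi h_sx_0)\leq R+H\Big\}=m\{Z_u\leq H\}\qquad(H\in\RR).
\end{equation}
\end{thm}

For $H=0$ this is the limit law of the first hitting time of the region $\{\tau>R\}$, measured in units of $L_*(R)$.

\begin{proof}
The clock measure $F(x)\in(0,\infty]$ of the forward half-horocycle of $x$ satisfies $F\circ\varphi_t=\e^{\alpha t}F$. Since $m$ is finite and invariant, $F=\infty$ almost everywhere. Thus $I_u(x)$ exists and $Z_u(x)$ is finite for almost every $x$.

We use the following consequence of invariance and Fubini's theorem: a Borel set is $m$-null if every geodesic spends a Lebesgue null set of times in it. Since $I_u(\varphi_tx)^+=I_{u\e^{-\alpha t}}(x)^+$, the final point of this interval is an injective function of $t$. It therefore lies in $\Pi$ for only countably many $t$. Also $x^+\notin\Pi$ almost surely, by Poincar\'e recurrence. Hence $Z^\circ(I_u(x))=Z_u(x)$ almost surely. Next, $Z_u(\varphi_tx)-t$ takes its finite values in the countable set $\{\rho_\zeta(x):\zeta\in\Pi\}$. So $\{Z_u\in N\}$ is $m$-null for every Lebesgue null set $N$, which is absolute continuity.

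Let $I^R(x)$ be the arc from $x$ with $\ell(\varphi_RI^R(x))=uL_*(R)$, and put
\[
G_R(x)=\sup_{z\in I^R(x)}\tau(\pi\varphi_Rz)-R .
\]
The event in \eqref{hiteq} is $\{G_R(\varphi_{-R}x_0)\leq H\}$. Let $x$ be typical for $m$, and let $x_n\to x$, $R_n\to\infty$. Applying \eqref{clock} to the arcs from $x_n$ of lengths $\ell(I_u(x))\pm\epsilon$ shows that $I^{R_n}(x_n)\to I_u(x)$. By Lemma \ref{lemHeight}, $G_{R_n}(x_n)\to Z_u(x)$. The extended continuous mapping theorem \cite[Theorem 4.27]{Kallenberg} now gives \eqref{hiteq}.
\end{proof}

\section{From horocycles to large circles}\label{secCircles}

In this section and the next, $\scrY$ has finite area. Then $\Gamma$ acts minimally on $\partial$, and every point of $\partial$ is conical or parabolic. Comparison of Jacobi fields gives
\[
\e^{as}\sigma_t\leq\sigma_{t+s}\leq\e^{bs\coth bt}\sigma_t\qquad(s\geq0).
\]
Hence every sequence tending to infinity has a subsequence $t_n$ along which the weak limits
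\[
\nu_u=\lim_{n\to\infty}\frac{\sigma_{t_n+u}}{L(t_n)}
\]
exist for all $u\in\RR$. We call $(\nu_u)$ a \emph{limit family}. The measure $\nu_0$ has mass one, and $d\nu_u=f(\eta,u)\,d\nu_0(\eta)$ with $f(\eta,0)=1$ and
\begin{equation}\label{lip}
as\leq\log f(\eta,u+s)-\log f(\eta,u)\leq bs\qquad(s\geq0).
\end{equation}

Let $\dir w\in\partial$ be the direction of $w$ as seen from $o$. In the polar coordinates
\begin{equation}\label{polar}
w\mapsto(\dir w,\ d(o,w)-t_n),
\end{equation}
the area measure of $\tY$, divided by $L(t_n)$, converges vaguely to the measure $d\fn=d\nu_u(\eta)\,du$ on $\partial\times\RR$. As $w\to\eta$ we have $\dir(\gamma w)\to\gamma\eta$ and $d(o,\gamma w)-d(o,w)\to-\beta_\eta(\gamma^{-1}o)$. Since $\Gamma$ preserves area, $\fn$ is invariant under the action
\begin{equation}\label{action}
\gamma(\eta,u)=\big(\gamma\eta,\ u-\beta_\eta(\gamma^{-1}o)\big).
\end{equation}
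We refer to $u$ as the level. Suppose that $\gamma$ shifts the level over a Borel set $A$ by an amount within $C$ of $s$. Applying invariance to $A\times[u,u+1]$ and using \eqref{lip}, we get
\begin{equation}\label{shift}
\nu_{u+s}(\gamma A)\asymp\nu_u(A),
\end{equation}
with constants depending only on $C$ and $b$. Finitely many translates of a non-empty open set $A$ cover $\partial$. So there is $c_A>0$ with
\begin{equation}\label{fullsupp}
\nu_u(A)\geq c_A\,\nu_u(\partial)\qquad(u\in\RR).
\end{equation}
In particular $\nu_0$ has full support.

\begin{prop}\label{propStrip}
Let $t_n$ define a limit family, and let $I_n\to I$, where $I$ is an arc from $x$. Put $s(\eta)=\beta_\eta(\pi x_\eta)$. Then all limit points of $\ell(\varphi_{t_n}I_n)/L(t_n)$ lie between
\[
\int_{\operatorname{int}I^+}f(\eta,s(\eta))\,d\nu_0(\eta)\qquad\text{and}\qquad\int_{I^+}f(\eta,s(\eta))\,d\nu_0(\eta).
\]
\end{prop}

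\begin{proof}
Fix $\epsilon>0$ and consider the strip
\[
S_n=\{\pi\varphi_{t_n+u}z:z\in I_n,\ 0\leq u\leq\epsilon\}.
\]
Geodesics are orthogonal to horocycles, so by \eqref{stretch}
\begin{equation}\label{striparea}
\epsilon\,\ell(\varphi_{t_n}I_n)\leq\area S_n\leq\epsilon\,\e^{b\epsilon}\,\ell(\varphi_{t_n}I_n).
\end{equation}
Let $w\to\eta\neq x^-$. The geodesic from $x^-$ through $w$ has a forward endpoint that tends to $\eta$, and the distance of $w$ from the horocycle of $x$ is $d(o,w)-s(\eta)+o(1)$. Both statements are locally uniform in $x$ and $\eta$. Put
\[
S=\{(\eta,s(\eta)+u):\eta\in I^+,\ 0\leq u\leq\epsilon\}.
\]
It follows that, in the coordinates \eqref{polar}, the strip $S_n$ is eventually contained in any given neighbourhood of $S$, and eventually contains any given compact subset of the interior of $S$. The limit points of $\area S_n/L(t_n)$ therefore lie between $\fn(\operatorname{int}S)$ and $\fn(S)$. Divide by $\epsilon$, use \eqref{lip} and \eqref{striparea}, and let $\epsilon\to0$.
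\end{proof}

\begin{prop}\label{propCompare}
For every compact $\scrK\subset\scrX$ there are $C,t_0>0$ such that, for all $t\geq t_0$ and all arcs $I$ of length one starting in $\scrK$,
\[
C^{-1}L(t)\leq\ell(\varphi_tI)\leq CL(t),\qquad\Big|\sup_{z\in I}\tau(\pi\varphi_tz)-t\Big|\leq C .
\]
\end{prop}

\begin{proof}
Otherwise there are $I_n\to I$ and $t_n\to\infty$, defining a limit family, along which one of these quantities degenerates. But both integrals in Proposition \ref{propStrip} are finite and positive, as $\nu_0$ has full support. The bounds in Lemma \ref{lemHeight} are finite, as $\Pi$ is dense.
\end{proof}

We now describe the effect of an atom.

\begin{prop}\label{propAtom}
Suppose that large circles are not diffuse. Then there are a parabolic fixed point $\zeta$, an orientation of $\scrY$, a sequence $t_n\to\infty$ and $H_0\in\RR$ with the following property. If $I$ is an arc that ends at a top $x_{\zeta'}$, with $\zeta'\in\Gamma\zeta$ and $\rho_{\zeta'}(x)\geq H_0$, then
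\[
\liminf_{n\to\infty}\frac{\ell(\varphi_{t_n}I)}{L(t_n)}\geq2 .
\]
\end{prop}

\begin{proof}
Take a limit family with $\nu_0(\{\zeta\})=2c>0$. If $\zeta$ were conical, there would be $\gamma_j\in\Gamma$ with $d_j=d(o,\gamma_jo)\to\infty$ and $\beta_\zeta(\gamma_jo)=d_j+O(1)$. Then \eqref{shift} gives $\nu_{-d_j}(\{\gamma_j^{-1}\zeta\})\asymp1$, contradicting $\nu_{-d_j}(\partial)\leq\e^{-ad_j}$. So $\zeta$ is parabolic.

Let $A_\epsilon\subset\partial$ be the interval of visual angle $\epsilon$ that ends at $\zeta$. After passing to a subsequence, and reversing the orientation if necessary, we have
\[
\liminf_{n\to\infty}\sigma_{t_n}(A_\epsilon)/L(t_n)\geq c\qquad\text{for every }\epsilon>0.
\]
By invariance we may assume that $\zeta'=\zeta$. Put $s=\beta_\zeta(\pi x_\zeta)$. This differs from $\rho_\zeta(x)$ by a fixed constant, so $s\geq0$ if $H_0$ is large.

Consider the strip $S_n$ of width one over $I$, as in the proof of Proposition \ref{propStrip}. Let $\epsilon$ be small and $n$ large. A point with coordinates \eqref{polar} in $A_\epsilon\times[s+\frac13,s+\frac23]$ then belongs to $S_n$, unless it lies between the geodesics from $o$ and from $\pi x_\zeta$ to $\zeta$. These exceptional points lie in a geodesic triangle, whose area is at most $\pi/a^2$. By \eqref{striparea},
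\[
\e^b\,\ell(\varphi_{t_n}I)\geq\area S_n\geq\tfrac13\e^{as}\sigma_{t_n}(A_\epsilon)-\pi/a^2 .
\]
The lower limit in question is thus at least $\frac13c\,\e^{as-b}$, which exceeds $2$ if $H_0$ is large.
\end{proof}

\section{From large circles to the Patterson measure}\label{secPatterson}

A measure $\nu$ on $\partial$ is \emph{conformal of dimension $\alpha$} if $\e^{\alpha u}\,d\nu\,du$ is invariant under \eqref{action}. We use the following parts of the Hopf--Tsuji--Sullivan theorem \cite[Chapter 1]{Roblin}. If a conformal measure of dimension $\alpha$ charges the conical points, then $\alpha=\delta$ and $\Gamma$ is divergent, that is, its Poincar\'e series diverges at $\delta$. If $\Gamma$ is divergent, there is exactly one conformal probability measure $\nu$ of dimension $\delta$, the Patterson measure, and it has no atoms.

\begin{prop}\label{propClock}
If large circles are diffuse, then $\Gamma$ is divergent and every limit family is given by $\nu_u=\e^{\delta u}\nu$. The Margulis measure
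\begin{equation}\label{margulis}
|I|=\int_{I^+}\e^{\delta\beta_\eta(\pi x_\eta)}\,d\nu(\eta)
\end{equation}
is a clock of exponent $\delta$, with $L_*=L$.
\end{prop}

\begin{proof}
Fix a limit family. Since $\nu_0$ has no atoms, almost every point is conical. For a conical point $\eta$ there are $\gamma_j\in\Gamma$ with
\[
d_j=d(o,\gamma_jo)\to\infty,\qquad\gamma_j^{-1}o\to\xi,\qquad\gamma_j^{-1}\eta\to\eta'\neq\xi .
\]
Put $q(\theta)=-2(\theta|\xi)_o$, where $(\cdot|\cdot)_o$ is the Gromov product. The function $q$ is continuous on $\partial\setminus\{\xi\}$ and tends to $-\infty$ at $\xi$. The element $\gamma_j$ shifts the level over $\theta$ by
\begin{equation}\label{blowup}
-\beta_\theta(\gamma_j^{-1}o)=d_j+q(\theta)+o(1),
\end{equation}
uniformly on compact subsets of $\partial\setminus\{\xi\}$. By \eqref{shift} and \eqref{fullsupp}, every non-degenerate compact interval $A\subset\partial\setminus\{\xi\}$ satisfies
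\begin{equation}\label{shadow}
\nu_0(\gamma_jA)\asymp\nu_{-d_j}(\partial),
\end{equation}
with constants independent of $j$. If $B$ is such an interval with $\eta'$ in its interior, then the intervals $\gamma_jB$ eventually contain $\eta$ and shrink to it. On the circle, Lebesgue's differentiation theorem holds for every finite measure and for all such sequences of intervals.

\emph{Step 1: $f$ is exponential in $u$.} Fix a rational $r$ and put
\[
g(\eta,u)=\log f(\eta,u+r)-\log f(\eta,u).
\]
This function is bounded, and $b$-Lipschitz in $u$. It is invariant under \eqref{action} almost everywhere, because both $\fn$ and its translate in $u$ are invariant. Fix rationals $u,s$ and $\epsilon>0$. Let $\eta$ be conical and a Lebesgue point of $g(\cdot,u)$ and $g(\cdot,u+s)$, and choose $\gamma_j,\xi,\eta'$ as above.

Take $\gamma\in\Gamma$ with $\gamma\xi\neq\xi$. The function
\[
c(\theta)=q(\gamma\theta)-q(\theta)-\beta_\theta(\gamma^{-1}o)
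\]
is continuous away from $\xi$ and $\gamma^{-1}\xi$. It tends to $+\infty$ at the first point and to $-\infty$ at the second. Hence $|c-s|<\epsilon$ on some compact interval $A$ that avoids both points. Choose $B$ as above so that it contains $A\cup\gamma A$.

The element $k_j=\gamma_j\gamma\gamma_j^{-1}$ maps $\gamma_jA$ into $\gamma_jB$. By \eqref{blowup}, it shifts the level over $\gamma_j\theta$ by $c(\theta)+o(1)$. So for large $j$
\[
|g(\theta,u)-g(k_j\theta,u+s)|\leq2b\epsilon\qquad\text{for almost all }\theta\in\gamma_jA .
\]
By \eqref{shift}, $k_j$ distorts $\nu_0$ on $\gamma_jA$ by a bounded factor. By \eqref{shadow}, $\nu_0(\gamma_jA)\asymp\nu_0(\gamma_jB)$. The Lebesgue point property therefore provides, for large $j$, such a $\theta$ with
\[
|g(\theta,u)-g(\eta,u)|<\epsilon,\qquad|g(k_j\theta,u+s)-g(\eta,u+s)|<\epsilon .
\]
As $\epsilon$ was arbitrary, $g(\eta,u+s)=g(\eta,u)$. This holds for almost every $\eta$ and all rational $r,u,s$. Hence $f(\eta,u)=\e^{\alpha(\eta)u}$ for a $\Gamma$-invariant function $\alpha$.

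\emph{Step 2: $\alpha$ is constant.} Otherwise there is $\alpha_0$ such that the invariant sets $E=\{\alpha\leq\alpha_0\}$ and $E'=\{\alpha>\alpha_0\}$ both have positive measure. The estimate \eqref{shadow} uses only \eqref{lip} and invariance, so it holds for the restrictions of the $\nu_u$ to $E$ and to $E'$. At a conical density point of $E'$ we obtain
\[
\nu_0(E\cap\gamma_jB)\asymp\nu_{-d_j}(E)\geq\nu_0(E)\,\e^{-\alpha_0d_j},\qquad
\nu_0(E'\cap\gamma_jB)\asymp\nu_{-d_j}(E')\leq\e^{-\alpha_0d_j}.
\]
So $E$ fills a fixed proportion of $\gamma_jB$, which is a contradiction.

Thus $\nu_0$ is conformal and charges the conical points. It follows that $\alpha=\delta$, that $\Gamma$ is divergent and that $\nu_0=\nu$. Both integrals in Proposition \ref{propStrip} now equal \eqref{margulis}, whatever the subsequence. This proves \eqref{clock}, and the other properties of a clock are clear from \eqref{margulis}.
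\end{proof}

\begin{prop}\label{propPinched}
Under the hypothesis of Theorem \ref{thmA}, large circles are diffuse and $L(t)\sim c_0\e^{\delta t}$ for some $c_0>0$.
\end{prop}

\begin{proof}
Apply \cite[Theorem 1.1]{DPPS19}, to a smooth finite cover if there are cone points. It states that $\Gamma$ is divergent, and that for every $z\in\tY$ the ball $B(z,t)$ has area asymptotic to a positive multiple of $\e^{\delta t}$. Since $L$ is the derivative of $\area B(o,t)$ and is increasing, $L(t)\sim c_0\e^{\delta t}$.

Fix a limit family; then $\nu_u(\partial)=\e^{\delta u}$. In the coordinates \eqref{polar}, the ball $B(z,t_n+s)$ converges to
\[
E(z,s)=\{(\eta,u):u\leq s+\beta_\eta(z)\}.
\]
The boundary of this set is $\fn$-null, and the mass below level $-U$ is $O(\e^{-aU})$ uniformly in $n$. Hence $\fn(E(z,s))=v(z)\e^{\delta s}$ for some function $v$. The same identity holds for the $\Gamma$-invariant measures whose slices are the averages
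\[
\nu_u^S=\frac1S\int_0^S\e^{-\delta r}\nu_{u+r}\,dr .
\]
As $S\to\infty$, the difference $\nu_u^S-\e^{\delta u}\nu_0^S$ tends to zero in norm. Every weak limit of $\nu_0^S$ is therefore conformal of dimension $\delta$, and so equals $\nu$. This gives
\[
v(z)=\delta^{-1}\int\e^{\delta\beta_\eta(z)}\,d\nu(\eta).
\]
Now let $\eta_0\in\partial$, and let $z$ be the point at distance $r$ from $o$ in the direction of $\eta_0$. Then
\[
\fn\big(\{\eta_0\}\times(-\infty,0]\big)\leq\fn(E(z,-r))=\delta^{-1}\int\e^{\delta(\beta_\eta(z)-r)}\,d\nu(\eta).
\]
By dominated convergence, the right hand side tends to $\delta^{-1}\nu(\{\eta_0\})=0$ as $r\to\infty$. So $\nu_0$ has no atoms.
\end{proof}

\section{Tail asymptotics}\label{secTail}

Let $\Pi$ be the set of all parabolic fixed points, and write $Z=Z_1$. We treat two cases together.
\begin{enumerate}
\item[(F)] The area is finite and $K=-1$ outside a compact set. The clock is \eqref{margulis} and $m=\mu$. We put $\alpha=\delta$ and $\chi=1$.
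\item[(I)] $\scrY$ is as in Theorem \ref{thmC}. The clock is arc length and $m$ is the normalisation of $m_{\mathrm{BMS}}$. We put $\alpha=1$ and $\chi=2\delta-1$.
\end{enumerate}
In case (I) we recall that $\frac12<\delta<1$, that $m_{\mathrm{BMS}}$ is finite and mixing, and that the Patterson measure $\nu$ is non-atomic with support the limit set $\Lambda$; see \cite{Patterson,Sullivan84,Babillot}. In particular, almost surely $x^+$ is not an endpoint of a \emph{gap}, that is, of a component of $\partial\setminus\Lambda$. Since $\Pi$ is dense in $\Lambda$, the assumption on $m$ in Theorem \ref{thmHit} holds.

\begin{prop}\label{propTail}
In both cases $\alpha>\frac12$, and there are $c_\pm>0$ such that, as $H\to\infty$,
\[
m\{Z>H\}\sim c_+\,\e^{-\alpha\chi H/(2\alpha-1)},\qquad m\{Z<-H\}\sim c_-\,\e^{-\alpha\chi H}.
\]
\end{prop}

We first introduce coordinates. Let $\zeta$ represent the cusp $\kappa$. Increasing $\tau_0$ if necessary, we identify $\scrB_\zeta$ with the hyperbolic horoball $\{\Im z\geq\e^{\tau_0}\}$ so that $\tau_\zeta=\log\Im z$. The stabiliser of $\zeta$ is generated by $z\mapsto z+p_\kappa$. Vertical geodesics identify $\partial\setminus\{\zeta\}$ with $\RR$, and we arrange that this respects the orientation.

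For $\eta\in\RR$, let $\beta'_\eta$ be the Busemann function at $\eta$ for which $\beta_\eta'+\tau_\zeta$ vanishes on the geodesic $(\eta,\zeta)$. This sum is non-positive everywhere. Let $-D(\xi,\eta)$ be the value of $\beta'_\xi+\beta'_\eta$ on the geodesic $(\xi,\eta)$. Then
\begin{equation}\label{D}
D(\xi,\eta)=2\log|\eta-\xi|+o(1)\qquad(|\eta-\xi|\to\infty).
\end{equation}
To see this, follow the vertical geodesic from $\xi$ to the boundary of $\scrB_\zeta$, cross $\scrB_\zeta$ along a geodesic, and descend vertically to $\eta$. The part of this path between the horocycles $\beta'_\xi=0$ and $\beta'_\eta=0$ has length $2\log|\eta-\xi|+o(1)$. Its two angles tend to $\pi$, so in curvature at most $-a^2$ it exceeds the distance by $o(1)$. By continuity and periodicity, $D$ is also bounded above when $|\eta-\xi|$ is bounded.

We describe a vector $x$ by $\xi=x^-$, $\eta=x^+$ and $\rho=\rho_\zeta(x)$. At $\pi x$ we have $\beta'_\xi=-\rho$ and $\beta'_\eta=\rho-D(\xi,\eta)$. Since the ideal triangle with vertices $\xi,\eta,\zeta$ is thin,
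\begin{equation}\label{depth}
0\leq\min\{\rho,\,D(\xi,\eta)-\rho\}-\tau_\zeta(\pi x)\leq C.
\end{equation}
Three quantities are needed in these coordinates.

\emph{Heights.} For $\zeta'\in\Pi\setminus\{\zeta\}$, the difference $k(\zeta')=\tau_{\zeta'}-\beta'_{\zeta'}$ is a constant, and
\begin{equation}\label{tops}
\rho_{\zeta'}(x)=\rho-D(\xi,\zeta')+k(\zeta').
\end{equation}
The function $k$ is periodic. By local finiteness it attains its maximum, which we call $k_\kappa$.

\emph{The clock.} On the horocycle of $x$, the clock is the measure $\e^{\alpha(\rho-D(\xi,\cdot))}\,d\nu'$, where $\nu'$ is a periodic measure on $\RR$ with some mean density $w_\kappa>0$. It is finite near $\zeta$, so \eqref{D} forces $\alpha>\frac12$. By \eqref{D} again, each of the half-lines $\{\pm(\eta'-\xi)\geq n\}$ has clock measure
\begin{equation}\label{flank}
(A_\kappa+o(1))\,\e^{\alpha\rho}n^{1-2\alpha}\qquad(n\to\infty),\qquad A_\kappa=\frac{w_\kappa}{2\alpha-1}.
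\end{equation}

\emph{The invariant measure.} The measure $m$ lifts to $d\widetilde m(\xi,\eta)\,d\rho$, and there is $c_\kappa>0$ such that
\begin{equation}\label{flux}
\widetilde m\{0\leq\xi<p_\kappa,\ \pm(\eta-\xi)>n\}\sim c_\kappa\,n^{-\chi}\qquad(n\to\infty).
\end{equation}
In case (I) this holds because $\widetilde m$ is $|\eta-\xi|^{-2\delta}$ times the square of a periodic measure. In case (F), consider a geodesic that enters $\scrB_\zeta$ at an angle $\vartheta$ to the vertical. By compactness, its endpoints are within a bounded distance of the real parts of its points of entry and exit. So $|\eta-\xi|=2\e^{\tau_0}|\cot\vartheta|+O(1)$. The Liouville flux through the closed horocycle is proportional to $\cos\vartheta\,d\vartheta$, and \eqref{flux} follows.

\begin{proof}[Proof of Proposition \ref{propTail}]
\emph{The upper tail.} Suppose that a horocycle has two tops of height greater than $H$. After applying $\varphi_{\tau_0-H}$, they lie in different horoballs. The arc between them then contains an arc of length one that starts on the boundary of one of these horoballs. By compactness modulo $\Gamma$, the clock measure of such an arc is bounded below. So the original tops are at clock distance at least $c\,\e^{\alpha H}$, and for large $H$ the arc $I_1(x)$ contains at most one of them.

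We may therefore unfold:
\[
m\{Z>H\}=\sum_\kappa\int_H^\infty\widetilde m\Big\{0\leq\xi<p_\kappa,\ \eta>\xi:\ \int_\eta^\infty\e^{\alpha(\rho-D(\xi,\eta'))}\,d\nu'(\eta')\leq1\Big\}\,d\rho .
\]
By \eqref{flank}, the condition amounts to $\eta-\xi\geq(1+o(1))(A_\kappa\e^{\alpha\rho})^{1/(2\alpha-1)}$. The first assertion follows from \eqref{flux}.

\emph{The lower tail, away from the cusps.} Fix a large $\tau_1$. We claim that
\begin{equation}\label{thick}
m\{x:\tau(\pi x)\leq\tau_1,\ Z(x)<-H\}=o(\e^{-\alpha\chi H}).
\end{equation}
The part of the support of $m$ in question is compact, and we lift it to a compact set in $\T^1\tY$. Note that $Z^\circ$ is lower semicontinuous. In case (F) it is finite on every arc, so $Z$ is bounded below on compact sets, and \eqref{thick} is trivial.

In case (I), the same argument bounds $Z$ from below on those $x$ for which the middle third of $I_1(x)$ has a forward endpoint in $\Lambda$. For the remaining $x$, these endpoints lie in a gap. The size of this gap is bounded below, so only finitely many gaps occur. The initial point $\eta_0$ of the gap belongs to $I_1(x)^+$, since $x^+\in\Lambda$. It is the attracting fixed point of a hyperbolic $\gamma\in\Gamma$, with translation length $l$, say.

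For a fixed $\zeta\in\Pi$, the points $\gamma^j\zeta$ approach $\eta_0$ from outside the gap, at visual distance $\asymp\e^{-jl}$. Moreover $\tau_{\gamma^j\zeta}(o)\geq-jl-C$, by the Lipschitz property. If $\gamma^j\zeta$ lies between $x^+$ and $\eta_0$, we thus have $Z(x)\geq-jl-C'$. Hence $Z(x)<-H$ forces $x^+$ to lie within $O(\e^{-H})$ of $\eta_0$. By the shadow lemma this event has measure $O(\e^{-\delta H})$. As $\delta>2\delta-1$, we obtain \eqref{thick}.

\emph{The lower tail, in a cusp.} Let $\tau_\zeta(\pi x)>\tau_1$. By \eqref{depth}, both $\rho$ and $D(\xi,\eta)-\rho$ exceed $\tau_1$. So $n=|\eta-\xi|$ is large, and $[\eta,\eta+p_\kappa]$ has clock measure $O(\e^{-\alpha\tau_1})<1$. Thus $I_1(x)^+$ contains a full period. Put
\[
N=\e^{(\rho+k_\kappa+H)/2},
\]
which tends to infinity with $H$, uniformly in $x$. Let $\epsilon>0$ and let $H$ be large. By \eqref{D} and \eqref{tops}:
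\begin{itemize}
\item if $I_1(x)^+$ avoids $\zeta$ and all points within $(1+\epsilon)N$ of $\xi$, then $Z(x)<-H$;
\item if $I_1(x)^+$ contains $\zeta$ or a point within $(1-\epsilon)N$ of $\xi$, then $Z(x)\geq-H$.
\end{itemize}
For the second statement, note that $\rho>-H$, and that every period contains a point $\zeta'$ with $k(\zeta')=k_\kappa$.

Now rescale by $N=Qu$ and $n=Qv$, where $Q=\e^{\alpha(H+k_\kappa)}/A_\kappa$. Then $d\rho=2\,du/u$ and $A_\kappa\e^{\alpha\rho}n^{1-2\alpha}=u^{2\alpha}v^{1-2\alpha}$. In view of \eqref{flank}, the event $Z<-H$ becomes, as $H\to\infty$,
\begin{align*}
&v>u\quad\text{and}\quad u^{2\alpha}v^{1-2\alpha}>1&&\text{if }\eta>\xi,\\
&u-u^{2\alpha}v^{1-2\alpha}>1&&\text{if }\eta<\xi.
\end{align*}
In the first case the arc stops short of the top at $\zeta$. In the second it stops before coming within $N$ of $\xi$. Both regions lie in $\{u>1\}$.

For fixed $(u,v)$ we have $\rho=(2\alpha-1)H+O(1)$ and $D(\xi,\eta)-\rho=H+O(1)$. So by \eqref{depth} the constraint $\tau_\zeta(\pi x)>\tau_1$ holds automatically for large $H$. Conversely, for all large $H$ the event implies $v\geq u/2$, and $u\geq c>0$ by \eqref{flank}. By \eqref{flux}, its $\widetilde m$-measure at a given $u$ is therefore $O((Qu)^{-\chi})$. We may apply dominated convergence. With $\varkappa=\chi/(2\alpha-1)$, the cusp contributes $(1+o(1))\,c_\kappa Q^{-\chi}J$, where
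\[
J=2\int_1^\infty\Big(u^{-\chi}-u^{-2\alpha\varkappa}+(u-1)^\varkappa u^{-2\alpha\varkappa}\Big)\frac{du}{u}\in(0,\infty).
\]
Together with \eqref{thick}, this proves the second assertion. The constants are
\begin{equation}\label{cpm}
c_+=\frac1{\alpha\varkappa}\sum_\kappa c_\kappa A_\kappa^{-\varkappa},\qquad
c_-=J\sum_\kappa c_\kappa\big(A_\kappa\e^{-\alpha k_\kappa}\big)^\chi .\qedhere
\end{equation}
\end{proof}

\section{Example: hyperbolic surfaces of finite area}\label{secExample}

Suppose that $K\equiv-1$ and that the area is finite. Take arc length as the clock, with $L_*(t)=\e^t$, so that the law of $Z$ is the limit law of \cite{MP}. Then $\alpha=\chi=A_\kappa=1$ and $J=2$. The Liouville measure is
\[
d\mu=\frac{1}{\pi\area\scrY}\,\frac{d\xi\,d\eta\,d\rho}{(\eta-\xi)^2},
\]
so $c_\kappa=p_\kappa/(\pi\area\scrY)$, and \eqref{cpm} becomes
\[
c_+=\frac1{\pi\area\scrY}\sum_\kappa p_\kappa,\qquad c_-=\frac2{\pi\area\scrY}\sum_\kappa p_\kappa\e^{-k_\kappa}.
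\]
By \cite[Sections 7 and 8]{MP}, $\omega_y(s)=\e^{-s}\Psi(\e^{-s})$ for a non-increasing function $\Psi$. Proposition \ref{propTail} says that $\int_r^\infty\Psi\sim c_-/r$. The monotone density theorem then gives $\Psi(r)\sim c_-/r^2$, that is,
\[
\omega_y(s)\sim c_-\,\e^{s}\qquad(s\to-\infty).
\]
For the modular surface and $y=\i$ we have $p_\kappa=1$, $k_\kappa=0$ and area $\pi/3$. We recover the constants $c_+=3/\pi^2$ and $c_-=6/\pi^2$, which were derived in \cite{MP} from Hall's distribution.

\section{Extreme value laws}\label{secExtreme}

Let $\Pi$ be the set of all parabolic fixed points, or the orbit belonging to one cusp $\kappa$, and put
\[
M_T^\Pi(x_0)=\sup_{0<s\leq T}\tau(\pi h_sx_0).
\]
By \eqref{heightdist}, if either of $M_T^\Pi$ and the corresponding quantity $M_T$, $M_T^{\mathrm{cusp}}$ or $M_T^\kappa$ tends to infinity, then their difference tends to zero. It therefore suffices to work with $M_T^\Pi$.

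In finite area the geodesic flow is mixing for $\mu$; see \cite{Hopf}, \cite{Babillot} and \cite[Chapters 7 and 8]{PPS}. So every $\lambda\ll\mu$ is admissible with limit $\mu$.

\begin{proof}[Proof of Theorem \ref{thmB}]
\emph{Tightness.} Let $\epsilon>0$. Since $\lambda\ll\mu$ and $\mu$ is invariant, there is a compact $\scrK$ with $\lambda\{\varphi_{-t}x_0\notin\scrK\}<\epsilon$ for all $t$. Take $C$ from Proposition \ref{propCompare}, choose $H$ with $\e^{aH}\geq C$, and let $R=R(T)$ be large.

If $\varphi_{-R-H}x_0\in\scrK$, the arc $I$ of length one from this vector satisfies
\[
\ell(\varphi_{R+H}I)\geq C^{-1}L(R+H)\geq T .
\]
So $\varphi_{R+H}I$ contains the orbit of $x_0$ up to time $T$, and $M_T^\Pi\leq R+H+C$. If $\varphi_{-R+H}x_0\in\scrK$, the corresponding arc satisfies $\ell(\varphi_{R-H}I)\leq CL(R-H)\leq T$, and so $M_T^\Pi\geq R-H-C$. Hence $|M_T^\Pi-R|\leq H+C$ with probability at least $1-2\epsilon$.

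\emph{(i) implies (ii).} By Proposition \ref{propClock} there is a clock with $L_*=L$. Theorem \ref{thmHit}, with $u=1$, shows that $M_T^\Pi-R(T)$ converges in distribution to the law of $Z_1$ under $\mu$. This law is absolutely continuous and does not depend on $\lambda$. For $\zeta\in\Pi$ and any $H$, consider the vectors $x$ with $\rho_\zeta(x)>H$ from which an arc of clock measure less than one leads to $x_\zeta$. They form a non-empty open set, so $\mu\{Z_1>H\}>0$. All of this applies to both orientations.

\emph{(ii) implies (i).} Suppose that (i) fails. Take $\zeta$, the orientation, $t_n$ and $H_0$ from Proposition \ref{propAtom}, and put $\Pi=\Gamma\zeta$ and $T_n=L(t_n)$. We claim that for $\mu$-almost every $x$
\begin{equation}\label{cutoff}
M^\Pi_{T_n}(\varphi_{t_n}x)\leq t_n+H_0\qquad\text{for all large }n.
\end{equation}

We may assume that $x^+\notin\Pi$, and that $\varphi_{-s}x$ lies in a fixed compact set for arbitrarily large $s$. For such an $s$, let $I$ be the image under $\varphi_s$ of the arc of length one from $\varphi_{-s}x$. By Proposition \ref{propCompare},
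\[
\ell(\varphi_tI)\geq C^{-1}L(t+s)\geq L(t)
\]
for all large $t$, provided $s$ is large. So the arcs $I_n$ from $x$ with $\ell(\varphi_{t_n}I_n)=T_n$ are eventually contained in $I$.

Suppose that \eqref{cutoff} fails. As in the proof of Lemma \ref{lemHeight}, there are a subsequence, vectors $z_n\in I_n$ and a fixed $\zeta'\in\Pi\cap I^+$ with
\[
\tau_{\zeta'}(\pi\varphi_{t_n}z_n)>t_n+H_0,\qquad\rho_{\zeta'}(x)\geq H_0 .
\]
The height of $\varphi_{t_n}z_n$ is then within a constant of that of the top $\varphi_{t_n}x_{\zeta'}$. Two horoballs with different centres that overlap to a bounded depth have an intersection of bounded diameter. Horocyclic arcs with a bounded chord have bounded length \cite{HI}. So these two vectors are a bounded distance apart along their horocycle. The arc $I'$ from $x$ to $x_{\zeta'}$ thus satisfies $\ell(\varphi_{t_n}I')\leq T_n+O(1)$. This contradicts Proposition \ref{propAtom} and proves \eqref{cutoff}.

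Since $\mu$ is invariant and $\lambda\ll\mu$, it follows that
\[
\lambda\{M^\Pi_{T_n}>R(T_n)+H_0\}\to0 .
\]
If (ii) held, tightness would force $c(T)-R(T)$ to be bounded for large $T$. The support of the limit law would then be bounded above, a contradiction.
\end{proof}

\begin{remark}\label{remExotic}
By Proposition \ref{propClock}, diffuseness implies that $\Gamma$ is divergent and that $L(t+1)/L(t)\to\e^\delta$. Either conclusion can fail on a surface of finite area and pinched curvature. Convergent lattices are constructed in \cite{DPPS17}, and \cite[Section 5]{DPPS09} gives a surface with $\limsup t^{-1}\log L(t)>\delta$. On these surfaces (ii) is false. On the second one we also have $\liminf R(T)/\log T<\delta^{-1}$, so $M_T-\delta^{-1}\log T$ is not tight. The parts of Theorem \ref{thmB} used here do not rely on mixing, so they need no bound on $\nabla K$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmA}]
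By Proposition \ref{propPinched}, large circles are diffuse and
\[
R(T)=\delta^{-1}\log T-\delta^{-1}\log c_0+o(1).
\]
By the proof of Theorem \ref{thmB}, the limit law holds with $\omega_y$ the density of $Z_1-\delta^{-1}\log c_0$ under $\mu$. Case (F) of Proposition \ref{propTail} gives \eqref{tailsA}; the shift by $\delta^{-1}\log c_0$ only changes the constants $c_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $m$ be the normalisation of $m_{\mathrm{BMS}}$. We check that $\lambda$ is admissible with limit $m$. In Hopf coordinates $(x^-,x^+,t)$, the measure $m_{\mathrm{BMS}}$ is equivalent to $\nu\otimes\nu\otimes dt$, and $m_{\mathrm{BR}}$ is equivalent to $\nu\otimes\mathrm{Leb}\otimes dt$.

Choose $x_0$ according to $\lambda$, lift it to a fundamental domain, and choose $\eta$ independently according to $\nu$. The law of $x_0'=(x_0)_\eta$ is absolutely continuous with respect to $m$, and so is admissible with limit $m$ by mixing. The vectors $x_0$ and $x_0'$ lie on the same unstable horocycle. Hence the distance between $\varphi_{-t}x_0$ and $\varphi_{-t}x_0'$ tends to zero, and $\lambda$ is admissible with the same limit.

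Now apply Theorem \ref{thmHit} with arc length as the clock, $u=1$ and $R=\log T$. This gives the limit law, with $\omega_y$ the density of $Z_1$ under $m$. The asymptotics \eqref{tailsC} are case (I) of Proposition \ref{propTail}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} J.~S. Athreya and G.~A. Margulis, Logarithm laws for unipotent flows, I, J. Mod. Dyn. 3 (2009).

\bibitem{AP} J.~S. Athreya and F. Paulin, Logarithm laws for strong unstable foliations in negative curvature and non-Archimedean Diophantine approximation, Groups Geom. Dyn. 8 (2014).

\bibitem{Babillot} M. Babillot, On the mixing property for hyperbolic systems, Israel J. Math. 129 (2002).

\bibitem{Burger} M. Burger, Horocycle flow on geometrically finite surfaces, Duke Math. J. 61 (1990).

\bibitem{DPPS09} F. Dal'Bo, M. Peign\'e, J.-C. Picaud and A. Sambusetti, On the growth of nonuniform lattices in pinched negatively curved manifolds, J. Reine Angew. Math. 627 (2009); arXiv:0902.2315.

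\bibitem{DPPS17} F. Dal'Bo, M. Peign\'e, J.-C. Picaud and A. Sambusetti, Convergence and counting in infinite measure, Ann. Inst. Fourier 67 (2017); arXiv:1503.03895.

\bibitem{DPPS19} F. Dal'Bo, M. Peign\'e, J.-C. Picaud and A. Sambusetti, Asymptotic geometry of negatively curved manifolds of finite volume, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019); arXiv:1503.03971.

\bibitem{HI} E. Heintze and H.-C. Im Hof, Geometry of horospheres, J. Differential Geom. 12 (1977).

\bibitem{Hopf} E. Hopf, Statistik der geod\"atischen Linien in Mannigfaltigkeiten negativer Kr\"ummung, Ber. Verh. S\"achs. Akad. Wiss. Leipzig 91 (1939).

\bibitem{Kallenberg} O. Kallenberg, Foundations of Modern Probability, 2nd ed., Springer, 2002.

\bibitem{KMK} M. Kirsebom and K. Mallahi-Karai, On an extreme value law for the unipotent flow on $\mathrm{SL}_2(\RR)/\mathrm{SL}_2(\ZZ)$, arXiv:2209.07283.

\bibitem{Lutsko} C. Lutsko, Farey sequences for thin groups, Int. Math. Res. Not. (2022); arXiv:1907.01854.

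\bibitem{Marcus} B. Marcus, Unique ergodicity of the horocycle flow: variable negative curvature case, Israel J. Math. 21 (1975).

\bibitem{Margulis} G.~A. Margulis, Certain measures associated with U-flows on compact manifolds, Funct. Anal. Appl. 4 (1970).

\bibitem{MP} J. Marklof and M. Pollicott, Extreme events for horocycle flows, arXiv:2408.01781.

\bibitem{MSY} J. Marklof, A. Str\"ombergsson and S. Yu, Extreme events and impact statistics for unipotent actions on the space of lattices, arXiv:2510.11371.

\bibitem{Patterson} S.~J. Patterson, The limit set of a Fuchsian group, Acta Math. 136 (1976).

\bibitem{PPS} F. Paulin, M. Pollicott and B. Schapira, Equilibrium states in negative curvature, Ast\'erisque 373 (2015).

\bibitem{Roblin} T. Roblin, Ergodicit\'e et \'equidistribution en courbure n\'egative, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem{Sarig} O. Sarig, Invariant Radon measures for horocycle flows on Abelian covers, Invent. Math. 157 (2004).

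\bibitem{Schapira} B. Schapira, Equidistribution of the horocycles of a geometrically finite surface, Int. Math. Res. Not. (2005).

\bibitem{Sullivan82} D. Sullivan, Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics, Acta Math. 149 (1982).

\bibitem{Sullivan84} D. Sullivan, Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups, Acta Math. 153 (1984).

\end{thebibliography}

\end{document}
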